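\documentclass[11pt,british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\Pt}{\mathscr{P}_t}
\newcommand{\Nl}{\mathscr{N}_l}
\newcommand{\Dn}{\mathord{\Downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\mon}{\lozenge}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dupl}{\mathbf{dupl}_{L,R}}
\newcommand{\ob}[1]{\langle #1\rangle}
\newcommand{\act}{\mathord{\cdot}}
\DeclareMathOperator{\Lin}{\mathit{Lin}}
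\DeclareMathOperator{\Mult}{\mathit{Mult}}

\title{Relative modalities over duploids:\\
a short proof of the correspondence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The resource and effect modalities of polarised linear logic have two
semantics. The indirect one uses (co)adjunctions relative to the shifts of a
call-by-push-value adjunction. The direct one uses adjunctions between bare
functors over a duploid, where composition is not associative. Mangel, Melliès
and Munch-Maccagnoni (2026b) give a correspondence between the two, in a plain,
a linear-non-linear and a strong version.

We prove the three versions, in both directions at once, by reducing them to
ordinary category theory. The two kinds of adjunction represent the same
presheaves. The coherence diagrams of a direct strength lie in the associative
category of thunkable maps, and what remains is one equation at one map. The
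proof yields a bijection between the two kinds of strength, and identifies the
unit diagram that a relative strength has to satisfy. We also prove the
accompanying description of distributive laws as relative monads.
\end{abstract}

\section{From relative (co)monads to non-associative adjunctions}

This paper concerns the passage between indirect and direct models of effectful
computation, as developed by Führmann (1999) for monads and by Munch-Maccagnoni
(2014) for adjunctions. An adjunction $L\dashv R$ gives a duploid $\dupl$, and a
duploid gives an adjunction $\Up\dashv\Dn$. The main result of Mangel, Melliès
and Munch-Maccagnoni (2026b, Section~3) is that modalities follow these two
constructions, provided that on the indirect side they are \emph{relative} in
the sense of Altenkirch, Chapman and Uustalu (2015). It is
Theorem~\ref{thm:main} below.

For the plain version, these authors recall preservation properties of adjoints,
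define the new adjoint and the adjunction bijection by cases on polarity, and
treat the converse separately. Naturality is left to the reader. The
linear-non-linear and strong versions are stated without proof, and we know of
no later proof. Completing their argument means checking naturality, four
coherence diagrams and a linearity condition in each direction.

\subsection{An explanation of the proof}

Three observations remove most of this work.
\begin{itemize}
\item \textbf{There is only one direction.} The adjunction $L\dashv R$ stands to
$\dupl$ as $\Up\dashv\Dn$ stands to an arbitrary duploid. We call this relation
a \emph{presentation}, and prove equivalences for any presentation.
\item \textbf{Adjoints need not be constructed on maps.} A bare functor does not
have to preserve composition, so the Yoneda lemma supplies its action on maps,
and naturality with it.
\item \textbf{Coherence is associative.} Every map in the four diagrams of a
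direct strength is thunkable. The diagrams are therefore transported all
together by an ordinary functor.
\end{itemize}

One point of the statement needs care. The four diagrams of a relative strength
are not displayed in the original paper, and the unit diagram has two readings.
We state it with the unit of the relative monad and the strength of $RL$, as
equation~\eqref{eq:relunit}. One could instead ask only for the unit diagram of
the ordinary monad obtained by composing with $R$. We settle this weaker reading
too. With it, the passage from direct to relative strengths and
Corollary~\ref{cor:completion} still hold, but the passage from relative to
direct strengths is false (Example~\ref{exa:twist}).

Several ingredients are borrowed. Lemma~\ref{lem:pointwise} adapts the classical
pointwise description of adjoints (Mac Lane 1998, Chapter~IV), and its first
half re-proves a property recalled by Mangel et al.\ (2026b). The bijections of
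hom-sets in Proposition~\ref{prop:adj} are also theirs. The map $r$ of
Section~\ref{sec:lnl}, and its use to recover a strength, come from Führmann
(1999). The reading of thunkability as naturality of precomposition is recorded
by Szilvasy (2026).

\subsection{Duploids and the two notions of adjunction}

We follow the definitions of Mangel et al.\ (2026a,b). A
\textbf{non-associative category} $\cD$ has the data and the identity laws of a
category. Consider the equation $h\circ(g\circ f)=(h\circ g)\circ f$. The map $f$
is \textbf{thunkable} if it holds for all $g,h$, and $h$ is \textbf{linear} if it
holds for all $f,g$. These maps form ordinary categories $\cD_t$ and $\cD_l$. An
object is \textbf{positive} if all maps out of it are linear, and
\textbf{negative} if all maps into it are thunkable. We write
$\Pt\subseteq\cD_t$ and $\Nl\subseteq\cD_l$ for the full subcategories of
positive and of negative objects.

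\begin{defn}
A \textbf{bare functor} is a map of graphs preserving identities. An
\textbf{adjunction} $F\dashv G$ between bare functors $F:\cD\rightharpoonup\cE$
and $G:\cE\rightharpoonup\cD$ is a family of bijections
$\varphi:\cE(FY,Z)\cong\cD(Y,GZ)$ such that
\begin{equation}\label{eq:adj}
\varphi(h\circ Ff)=\varphi(h)\circ f,\qquad
\varphi(g\circ h)=Gg\circ\varphi(h).
\end{equation}
It is \textbf{positive} if every $FY$ is positive, and \textbf{negative} if every
$GZ$ is negative. We call $\cD$ a \textbf{duploid} when each object is positive
or negative, and $\mathrm{Id}_\cD$ has a positive left adjoint $\Dn$ and a
negative right adjoint $\Up$.
\end{defn}

Throughout, $L:\cA\rightleftarrows\cB:R$ is an adjunction between categories,
with monad $T=RL$ and unit $u$, and $\cC$ is a category.

\begin{defn}
An \textbf{$R$-relative coadjunction} consists of functors $F:\cC\to\cA$ and
$G:\cB\to\cC$ with a natural bijection $\cA(FC,RB)\cong\cC(C,GB)$. An
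\textbf{$L$-relative adjunction} consists of functors $F:\cA\to\cC$ and
$G:\cC\to\cB$ with a natural bijection $\cC(FA,C)\cong\cB(LA,GC)$.
\end{defn}

\section{The correspondence over a presented duploid}

\subsection{Prelude: presentations}

\begin{defn}
A \textbf{presentation} of a duploid $\cD$ by $L\dashv R$ consists of functors
$i:\cA\to\Pt$ and $j:\cB\to\Nl$, injective on objects, and of a natural bijection
\[
\ob{-}:\cA(A,RB)\cong\cD(iA,jB),
\]
such that:
\begin{enumerate}
\item every object of $\cD$ is of the form $iA$ or $jB$;
\item $e_B=\ob{\id_{RB}}:iRB\to jB$ is invertible in $\cD_t$, and
$n_A=\ob{u_A}:iA\to jLA$ is invertible in $\cD_l$.
\end{enumerate}
\end{defn}

The notion is self-dual. By naturality, $\ob k=e\circ ik$, and $e$ is a natural
isomorphism $iR\cong j$ in $\cD_t$. So every object is isomorphic in $\cD_t$ to
some $iA$. Since all maps into $jB$ are thunkable,
\begin{equation}\label{eq:full}
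i:\cA(A,RB)\to\cD_t(iA,iRB)\quad\text{is a bijection.}
\end{equation}

In both examples below, condition~2 follows from a remark and its dual: \emph{a
thunkable map $v$ is invertible in $\cD_t$ as soon as $-\circ v$ is bijective on
all hom-sets.} Indeed, choose $w$ with $w\circ v=\id$. Then $(f\circ w)\circ v=f$,
so $-\circ w$ is the inverse of $-\circ v$. It therefore commutes with
postcomposition, which says that $w$ is thunkable, and
$v\circ w=(\id\circ v)\circ w=\id$.

\begin{example}[The duploid of an adjunction]\label{exa:dupl}
The objects of $\dupl$ are those of $\cA$, which are positive, and those of
$\cB$, which are negative (Munch-Maccagnoni 2014). Put $A^+=A$, $A^-=LA$,
$B^+=RB$ and $B^-=B$. Then $\dupl(Y,Z)=\cA(Y^+,RZ^-)$. The composite of $f$ and
$g$ through an object of $\cB$ is their composite $gf$ in $\cA$. Through an object
of $\cA$ it is $R(g^\sharp)f$, where $g^\sharp$ is the transpose of $g$.

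Let $i$ and $j$ be the inclusions on objects, with $ia=ua$, $jb=Rb$ and
$\ob k=k$. The composition rules give $f\circ ia=fa$ and $jb\circ f=R(b)f$. Hence
$i$ and $j$ are functors into $\Pt$ and $\Nl$, and $\ob-$ is natural. The
functions $-\circ e_B$ and $n_A\circ-$ are identities on the underlying sets, so
this is a presentation.
\end{example}

\begin{example}[The adjunction of a duploid]\label{exa:can}
Let $\cD$ be any duploid. By \eqref{eq:adj}, the bijection of
$\Dn\dashv\mathrm{Id}$ is precomposition with a thunkable map
$\omega:Y\to\Dn Y$, and $\Dn f\circ\omega=\omega\circ f$. Thus $\omega$ is
invertible in $\cD_t$. Dually there is $\delta:\Up Y\to Y$, invertible in
$\cD_l$. They give the bijections
\[
\Pt(P,\Dn N)\cong\cD(P,N)\cong\Nl(\Up P,N)
\]
that define the adjunction $\Up:\Pt\rightleftarrows\Nl:\Dn$. This adjunction
presents $\cD$, with $i$ and $j$ the identities, $e=\omega^{-1}$ and
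$n=\delta^{-1}$.
\end{example}

\subsection{Adjunctions as representations}

\begin{lem}\label{lem:pointwise}
An adjunction $F\dashv G$ with $F:\cC\rightharpoonup\cD$ amounts to a functor
$F:\cC\to\cD_t$ together with a representation of the presheaf $\cD(F-,Y)$ for
each object $Y$.
\end{lem}

\begin{proof}
Given an adjunction, \eqref{eq:adj} and associativity in $\cC$ yield
\begin{gather*}
\varphi(g\circ(h\circ Fc))=Gg\circ\varphi(h)\circ c=\varphi((g\circ h)\circ Fc),\\
\varphi(Fc'\circ Fc)=\varphi(\id)\circ c'\circ c=\varphi(F(c'\circ c)).
\end{gather*}
So $F$ is a functor into $\cD_t$. For any such functor, thunkability makes each
$\cD(F-,Y)$ a presheaf and each $g\circ-$ a map of presheaves. The first equation
of \eqref{eq:adj} then says that $\varphi$ represents $\cD(F-,Y)$ by $GY$. The
second says that $Gg$ corresponds to $g\circ-$ under the Yoneda lemma. There is
exactly one such $Gg$, and it is the identity when $g$ is.
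\end{proof}

\begin{prop}\label{prop:adj}
Fix a presentation. A functor $F:\cC\to\cA$ belongs to an $R$-relative
coadjunction $(F,G)$ if and only if $iF$ belongs to an adjunction $iF\dashv G'$,
necessarily positive. One can take $G=G'j$, with bijections that agree through
$\ob-$.

Dually, $G:\cC\to\cB$ belongs to an $L$-relative adjunction $(F,G)$ if and only if
$jG$ belongs to a negative adjunction $F'\dashv jG$, and one can take $F=F'i$.
\end{prop}

\begin{proof}
To give $G$ is to represent each $\cA(F-,RB)$, by the Yoneda lemma. To give $G'$
is to represent each $\cD(iF-,Y)$, by Lemma~\ref{lem:pointwise}. These are the
same presheaves, through the isomorphisms
\[
\ob-:\cA(F-,RB)\cong\cD(iF-,jB),\qquad
n_A\circ-:\cD(iF-,iA)\cong\cD(iF-,jLA).
\]
The first is natural in $B$, so $G=G'j$ on maps as well.
\end{proof}

\subsection{Monoidal presentations and LNL adjunctions}\label{sec:lnl}

In a \textbf{symmetric monoidal duploid} (Mangel et al.\ 2026a), $\Pt$ is
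symmetric monoidal and its tensor extends to a premonoidal structure on the
category of all maps between positive objects. In particular $\Gamma\otimes-$
extends to an endofunctor $\Gamma\rtimes-$ of that category. The remaining objects
and maps are tensored by first applying $\Dn$.

Now $\Dn$ restricts to an equivalence $\cD_t\to\Pt$. Moreover
$\Dn(g\circ v)=\Dn g\circ\Dn v$ for thunkable $v$, as one sees by precomposing
with $\omega$. So $\cD_t$ is a monoidal category, and $\Gamma\otimes-$ extends from
$\cD_t$ to a bare endofunctor of $\cD$ with
\begin{equation}\label{eq:tensor}
\Gamma\rtimes(g\circ v)=(\Gamma\rtimes g)\circ(\Gamma\otimes v)
\qquad\text{for $v$ thunkable.}
\end{equation}

Given a presentation, put $r_A=n_A^{-1}\circ e_{LA}:iTA\to iA$. This map runs a
thunk. The bijections $\cD_t(Y,iTA)\cong\cD(Y,jLA)\cong\cD(Y,iA)$ show that
\begin{equation}\label{eq:run}
\text{every map $Y\to iA$ is $r_A\circ v$ for a unique thunkable $v$.}
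\end{equation}

\begin{defn}
A presentation of a symmetric monoidal duploid is \textbf{monoidal} if $\cA$ is
symmetric monoidal, $i$ is strict monoidal, and $T$ has a strength $t$ such that
\begin{equation}\label{eq:t}
i\Gamma\rtimes r_A=r_{\Gamma\otimes A}\circ i\,t_{\Gamma,A}.
\end{equation}
\end{defn}

The two standard constructions (Führmann 1999; Mangel et al.\ 2026a) make both
examples monoidal. If $\cA$ is symmetric monoidal and $T$ has a strength $t$,
then $\dupl$ is symmetric monoidal, with $Y\otimes Z=Y^+\otimes Z^+$ and
$\Gamma\rtimes h=t(\Gamma\otimes h)$ for a Kleisli map $h$. Here $r_A$ is the
Kleisli map $\id_{TA}$, so \eqref{eq:t} holds. If $\cD$ is a symmetric monoidal
duploid, then the monad $\Dn\Up$ on $\Pt$ is strong, and its strength is defined
by \eqref{eq:t}, using \eqref{eq:run}.

\begin{defn}
Let $\cM$ be a cartesian category. An $R$-relative coadjunction $(\Lin,\Mult)$
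is \textbf{linear-non-linear} (LNL) if $\Lin:\cM\to\cA$ is strong monoidal. A
positive adjunction $\Lin\dashv\Mult$ between $\cM$ and $\cD$ is a
\textbf{direct LNL adjunction} if $\Lin:\cM\to\Pt$ is strong monoidal.
\end{defn}

\subsection{Relative strengths and direct strengths}

Fix a monoidal presentation and a strong monoidal functor $\Lin:\cM\to\cA$. Write
$X\act-$ for $\Lin X\otimes-$ on $\cA$, and for $i\Lin X\rtimes-$ on $\cD$. Thus
$\cM$ acts on the categories $\cA$ and $\cD_t$, and $i$ preserves the action
strictly.

Let $(W,\eta,\mu)$ be a monad on a category on which $\cM$ acts, with unit and
associativity isomorphisms $\lambda$ and $\alpha$. A \textbf{strength} of $W$ is
a natural family $s_{X,A}:X\act WA\to W(X\act A)$ satisfying the four equations
\begin{equation}\label{eq:four}
\begin{aligned}
W\lambda\circ s&=\lambda, &\qquad
W\alpha\circ s&=s\circ(X\act s)\circ\alpha,\\
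s\circ(X\act\eta)&=\eta, &
s\circ(X\act\mu)&=\mu\circ Ws\circ s.
\end{aligned}
\end{equation}
Writing $k^\dagger=\mu\circ Wk$, naturality and the last equation give
\begin{equation}\label{eq:kleisli}
s\circ(X\act k^\dagger)=(s\circ(X\act k))^\dagger\circ s.
\end{equation}

Fix also an $L$-relative adjunction $(F,G)$ and a negative adjunction
$F'\dashv jG$, related as in Proposition~\ref{prop:adj}. On the indirect side,
$F\dashv RG$ is an ordinary adjunction, with monad $W=RGF$ on $\cA$. Let
$b:L\to GF$ be the unit of the relative adjunction, and put $\iota=Rb:T\to W$, so
that $\eta=\iota\circ u$.

\begin{defn}
A \textbf{relative strength} is a strength $s$ of $W$ whose unit diagram holds in
the form
\begin{equation}\label{eq:relunit}
s\circ(X\act\iota)=\iota\circ t.
\end{equation}
Precomposing with $X\act u$ gives back $s\circ(X\act\eta)=\eta$.
\end{defn}

On the direct side, put $\mon=jGF'$. All maps into $jGC$ are thunkable. Hence
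$F'\dashv jG$ restricts to an ordinary adjunction between $\cD_t$ and $\cC$, and
$\mon$ restricts to an ordinary monad on $\cD_t$. For $g:Y\to\mon Z$, the
extension $g^\dagger=jG\varphi^{-1}(g)$ is linear, since $j$ takes values in
$\Nl$. This and \eqref{eq:adj} give, for \emph{every} map $h$ of $\cD$,
\begin{equation}\label{eq:ext}
g^\dagger\circ(\eta\circ h)=g\circ h,\qquad \mon h=(\eta\circ h)^\dagger.
\end{equation}

\begin{defn}
A \textbf{direct strength} is a family
$\sigma_{X,Y}:X\act\mon Y\to\mon(X\act Y)$ that is natural in $X\in\cM$ and
$Y\in\cD$, satisfies the equations \eqref{eq:four} for $\mon$, and is
\textbf{linear with respect to $\mon Y$}, in the sense that
\begin{equation}\label{eq:lin}
\sigma\circ(X\act(g\circ h))=(\sigma\circ(X\act g))\circ(X\act h)
\end{equation}
for all $h:Y''\to Y'$ and $g:Y'\to\mon Y$.
\end{defn}

The maps $\sigma$, $\eta$ and $\mu$ have negative targets, so they are thunkable.
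The four equations therefore take place in $\cD_t$, and a direct strength is in
particular a strength of the ordinary monad $\mon$ on $\cD_t$.

\paragraph{Transporting the four diagrams}
The first step uses associative categories only.

\begin{prop}\label{prop:transport}
Strengths $s$ of $W$ on $\cA$ are in bijection with strengths $\sigma$ of $\mon$
on $\cD_t$, through the relation
\begin{equation}\label{eq:transport}
\sigma\circ(X\act\ob k)=\ob{s\circ(X\act k)}
\qquad\text{for all }k:A'\to WA.
\end{equation}
\end{prop}

\begin{proof}
Through $e:iRG\cong jG$, we may replace $\mon$ by the isomorphic monad $V=iRGF'$
on $\cD_t$. At an object $iA$, the bijection of $F'\dashv iRG$ is that of
$F\dashv RG$ followed by $i$. Hence $Vi=iW$, and $i$ sends the unit and
multiplication of $W$ to those of $V$. If $s'$ is the strength of $V$
corresponding to $\sigma$, then \eqref{eq:transport} says
\[
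s'_{X,iA}=i\,s_{X,A}.
\]

Given $s'$, this determines a unique family $s$, by \eqref{eq:full}. Naturality
and \eqref{eq:four} are equations between maps into objects $WA$, so by
\eqref{eq:full} again they pass from $s'$ to $s$.

Given $s$, the same formula defines $s'$ at the objects $iA$. There it satisfies
\eqref{eq:four} and naturality in $X$, because $i$ is a functor. It is also
natural for every thunkable $v:iA'\to iA$. Indeed $\eta\circ v=ik$ for some $k$,
by \eqref{eq:full}, so that $Vv=i(k^\dagger)$ and
\[
i(s\circ(X\act k))=s'\circ(X\act\eta)\circ(X\act v)=\eta\circ(X\act v).
\]
The image of \eqref{eq:kleisli} under $i$ is therefore
$s'\circ(X\act Vv)=V(X\act v)\circ s'$. Every object of $\cD_t$ is isomorphic to
some $iA$, so $s'$ extends uniquely to a family natural in $Y\in\cD_t$. The other
conditions are equalities between transformations natural in $Y$. They hold at
the objects $iA$, and hence everywhere.
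\end{proof}

\paragraph{Reducing linearity to the unit diagram}
The second step accounts for the maps that are not thunkable.

\begin{prop}\label{prop:linear}
Let $s$ and $\sigma$ be related by \eqref{eq:transport}. Then $s$ is a relative
strength if and only if $\sigma$ is a direct strength.
\end{prop}

\begin{proof}
We show that each condition is equivalent to
\begin{equation}\label{eq:U}
\sigma\circ(X\act(\eta\circ h))=\eta\circ(X\act h)
\qquad\text{for every map $h$ of $\cD$.}
\end{equation}

\emph{Relative side.} By \eqref{eq:tensor}, if the equation holds for $h$ then it
holds for $h\circ v$ with $v$ thunkable. It holds for identities, hence for all
thunkable maps, hence for all maps into an object $jB$. By \eqref{eq:run}, only
the case $h=r_A$ remains. The map $\eta_{iA}=\ob{Rb\circ u}=jb\circ n$ is a
composite in $\cD_l$, so
\[
\eta\circ r_A=(jb\circ n\circ n^{-1})\circ e=jb\circ e=\ob\iota.
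\]
For $h=r_A$, the left side of \eqref{eq:U} is thus $\ob{s\circ(X\act\iota)}$, by
\eqref{eq:transport}. The right side is $(\eta\circ r)\circ it=\ob{\iota\circ t}$,
by \eqref{eq:t}. Their equality is \eqref{eq:relunit}.

\emph{Direct side.} Taking $g=\eta$ in \eqref{eq:lin} gives \eqref{eq:U}.
Conversely, assume \eqref{eq:U}. The maps $g^\dagger$ and $\eta\circ h$ lie in
$\cD_t$, where \eqref{eq:kleisli} applies to $\sigma$. Thus
\begin{align*}
\sigma\circ(X\act(g\circ h))
&=\sigma\circ(X\act g^\dagger)\circ(X\act(\eta\circ h))
  &&\text{by \eqref{eq:ext}}\\
&=(\sigma\circ(X\act g))^\dagger\circ(\eta\circ(X\act h))
  &&\text{by \eqref{eq:kleisli} and \eqref{eq:U}}\\
&=(\sigma\circ(X\act g))\circ(X\act h)
  &&\text{by \eqref{eq:ext},}
\end{align*}
which is linearity. The same three equations give naturality for every $h$:
\[
\sigma\circ(X\act\mon h)
=(\sigma\circ(X\act(\eta\circ h)))^\dagger\circ\sigma
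=(\eta\circ(X\act h))^\dagger\circ\sigma
=\mon(X\act h)\circ\sigma.\qedhere
\]
\end{proof}

\paragraph{Correspondence theorem}

\begin{thm}\label{thm:main}
Let $L\dashv R$ be an adjunction and $\cD$ a duploid.
\begin{enumerate}
\item An $R$-relative coadjunction $(F,G)$ induces a positive adjunction
$iF\dashv G^-$ between $\cC$ and $\dupl$, with $G^-Y=G(Y^-)$. A positive
adjunction between $\cC$ and $\cD$ restricts to a $\Dn$-relative coadjunction.
Dually, an $L$-relative adjunction induces a negative adjunction $F^+\dashv jG$
on $\dupl$, and a negative adjunction between $\cD$ and $\cC$ restricts to an
$\Up$-relative adjunction.
\item Suppose that $\cA$ and $\cD$ are symmetric monoidal and that $RL$ is strong.
Then these constructions send $R$-relative LNL coadjunctions to direct LNL
adjunctions, and direct LNL adjunctions to $\Dn$-relative LNL coadjunctions.
\item Suppose given such an LNL structure, together with an $L$-relative
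adjunction in the first case and a negative adjunction in the second. In both
cases, relative strengths with respect to $\Lin$ are in bijection with direct
strengths with respect to $\Lin$.
\end{enumerate}
\end{thm}

\begin{proof}
Use the presentation of Example~\ref{exa:dupl} when starting from $L\dashv R$,
and that of Example~\ref{exa:can} when starting from $\cD$. In the latter case,
Lemma~\ref{lem:pointwise} shows that the left adjoint of a positive adjunction is
a functor into $\Pt$. Dually, the right adjoint of a negative adjunction is a
functor into $\Nl$. Part~1 is now Proposition~\ref{prop:adj}. Part~2 follows
because the left adjoint is either composed with the strict monoidal functor $i$
or left unchanged. Part~3 is Propositions~\ref{prop:transport}
and~\ref{prop:linear}.
\end{proof}

An $\mathbf{ILL}_p^{\mon}$ model over a linear call-by-push-value adjunction
consists of a relative LNL coadjunction and a relative adjunction with a
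strength. The thunkable-linear completion of $L\dashv R$ is the adjunction
$\Up\dashv\Dn$ of $\dupl$. As in Mangel et al.\ (2026b), its linear
call-by-push-value structure is part of the background.

\begin{cor}\label{cor:completion}
An $\mathbf{ILL}_p^{\mon}$ model over $L\dashv R$ induces one over the
thunkable-linear completion. This holds whether or not \eqref{eq:relunit} is
included in the definition of a model.
\end{cor}

\begin{proof}
The duploid $\dupl$ has both presentations. Carry the two modalities to $\dupl$
along the first and back along the second. The strength follows by
Proposition~\ref{prop:transport}, and \eqref{eq:relunit} by
Proposition~\ref{prop:linear}.
\end{proof}

In Theorem~\ref{thm:main}, by contrast, \eqref{eq:relunit} cannot be dropped. The
reason is that a monad can have several strengths. We take this phenomenon, and
the idea of twisting a writer monad on monoid actions, from McDermott and Uustalu
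(2022).

\begin{example}\label{exa:twist}
Let $H$ be the group of order two and $\cA$ the cartesian category of $H$-sets.
Let $T=H\times-$ be the writer monad, where the factor $H$ has the trivial action.
Since $H$ is abelian,
\[
t(\gamma,(z,a))=(z,(z\gamma,a))
\]
is equivariant, and it is a strength of $T$. Let $L\dashv R$ be the
Eilenberg--Moore adjunction. Take $\cM=\cC=\cA$, $\Lin=F=\mathrm{Id}$ and
$\Mult=R$. Let $G$ equip each object with the algebra structure $(z,a)\mapsto a$.

Then $W=\mathrm{Id}$, whose only strength is the identity, and $\iota(z,a)=a$.
Equation~\eqref{eq:relunit} reads $(\gamma,a)=(z\gamma,a)$, which fails when $X$ is
the regular $H$-set and $A=1$. So $W$ has a strength, but by
Theorem~\ref{thm:main} the induced modality on $\dupl$ has no direct strength.
\end{example}

\section{Distributive laws as relative monads}

As a source of models, Mangel et al.\ (2026b, Section~2) state one further
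theorem. It involves $\cB$ only through maps between objects $LA$, so the choice
of resolution plays no part. It then becomes the Kleisli form of the theorem of
Beck (1969); see also Mulry (1994). We include the classical argument in full.

Let $(S,\eta,\mu)$ be a monad on $\cA$, and write $m$ for the multiplication of
$T=RL$. A \textbf{distributive law} is a natural transformation $d:ST\to TS$ with
\[
d\circ Su=u,\quad d\circ Sm=m\circ Td\circ d,\quad
d\circ\eta=T\eta,\quad d\circ\mu=T\mu\circ d\circ Sd.
\]
An \textbf{extension} of $S$ is an $L$-relative monad on $LS$ whose unit is $L\eta$
and whose operator $(-)^\ddagger:\cB(LA,LSA')\to\cB(LSA,LSA')$ satisfies
$(Lf)^\ddagger=L(\mu\circ Sf)$.

\begin{thm}
Distributive laws $ST\to TS$ are in bijection with extensions of $S$.
\end{thm}

\begin{proof}
The sets $\cB(LA,LA')\cong\cA(A,TA')$ form the Kleisli category $\cK$ of $T$. Its
composition is $l\star k=m\circ Tl\circ k$, and $L$ becomes $Jf=u\circ f$. The data
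and laws of an $L$-relative monad on $LS$ are those of a Kleisli triple on $\cK$
acting as $S$ on objects. Such a triple is a monad $(\bar S,\bar\eta,\bar\mu)$,
through
\[
\bar Sk=(\bar\eta\star k)^\ddagger,\qquad \bar\mu=\id^\ddagger,\qquad
k^\ddagger=\bar\mu\star\bar Sk.
\]
By these formulas, it is an extension exactly when $\bar SJ=JS$, $\bar\eta=J\eta$
and $\bar\mu=J\mu$. The monad laws are then the images under $J$ of those of $S$.
So an extension is a functor $\bar S$ with $\bar SJ=JS$ for which $J\eta$ and
$J\mu$ are natural.

Let $c\in\cK(TA,A)$ be $\id_{TA}$, so that $k=c\star Jk$ for every Kleisli map $k$.
A functor with $\bar SJ=JS$ is then given by $\bar Sk=d\circ Sk$ for a unique
family $d$, namely $d=\bar Sc$. It remains to read the conditions on $\bar S$ in
terms of $d$.
\begin{itemize}
\item Preservation of identities is $d\circ Su=u$, and it implies $\bar SJ=JS$.
\item Preservation of composition is
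$d\circ Sm\circ STl\circ Sk=m\circ Td\circ TSl\circ d\circ Sk$. For $k=c$ and
$l=Jf$ this is naturality of $d$, given the first axiom. For $k=c$ and $l=c$ it is
the second axiom. These two cases imply the general one.
\item Naturality of $J\eta$ is $d\circ\eta\circ k=T\eta\circ k$ for all $k$, which
is the third axiom.
\item Naturality of $J\mu$ is $d\circ\mu\circ SSk=T\mu\circ d\circ Sd\circ SSk$ for
all $k$, which is the fourth.\qedhere
\end{itemize}
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0.2ex}
\item Altenkirch, T., J. Chapman and T. Uustalu (2015). Monads need not be
endofunctors. \emph{Logical Methods in Computer Science} 11(1).
\item Beck, J. (1969). Distributive laws. In \emph{Seminar on Triples and
Categorical Homology Theory}, Lecture Notes in Mathematics 80, 119--140.
\item Führmann, C. (1999). Direct models of the computational lambda-calculus.
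\emph{Electronic Notes in Theoretical Computer Science} 20.
\item Mac Lane, S. (1998). \emph{Categories for the Working Mathematician}, 2nd
edition. Springer.
\item Mangel, É., P.-A. Melliès and G. Munch-Maccagnoni (2026a). Classical notions
of computation and the Hasegawa-Thielecke theorem. \emph{Proceedings of the ACM
on Programming Languages} 10(POPL), article 73. Extended version:
arXiv:2502.13033.
\item Mangel, É., P.-A. Melliès and G. Munch-Maccagnoni (2026b). Syntax and
semantics of focalisation with relative monads and comonads. arXiv preprint, June
2026.
\item McDermott, D. and T. Uustalu (2022). What makes a strong monad? In
\emph{MSFP 2022}. arXiv:2207.00851.
\item Mulry, P. S. (1994). Lifting theorems for Kleisli categories. In
\emph{Mathematical Foundations of Programming Semantics}, Lecture Notes in
Computer Science 802.
\item Munch-Maccagnoni, G. (2014). Models of a non-associative composition. In
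\emph{FoSSaCS 2014}, Lecture Notes in Computer Science 8412.
\item Szilvasy, B. (2026). Univalent non-associative categorical structures.
arXiv:2611.00068.
\end{list}

\end{document}
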